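\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\thra}{\twoheadrightarrow}
\newcommand{\Fp}{\mathbb F_p}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The relative Shafarevich theorem by counting cocycles]
{The relative Shafarevich theorem\\ by counting cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y\ra X$ be an \'etale Galois cover of smooth proper curves over an
algebraically closed field of characteristic $p$. A theorem of Borne tells
which extensions of its Galois group by a finite $p$-group come from a larger
\'etale Galois cover of $X$. We give a short proof of the full theorem. Its
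numerical conditions turn out to compare two numbers of $1$-cocycles, and this
comparison forces a surjective lift to exist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main statement}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a connected
smooth proper curve $X$ over $k$. A.~Pacheco and K.~Stevenson \cite{PS}
determined the finite quotients of $\pi_1(X)$ that have a normal Sylow
$p$-subgroup. N.~Borne \cite{Bor} then treated every extension by a $p$-group
of an arbitrary finite quotient $H$ of $\pi_1(X)$. The purpose of this note is
to simplify the proof of his theorem.

The criterion involves the semi-simple differentials on the cover $Y\ra X$ with
group $H$. Borne defines the \emph{Hasse-Witt coefficients} $\delta_{Y,V}$,
where $V$ runs through the set $\mathcal S_H$ of simple $k[H]$-modules up to
isomorphism, by the decomposition
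\begin{equation}\label{decomp}
H^0(Y,\Omega_Y)^s\simeq \Omega^2k\oplus\bigoplus_{V\in\mathcal S_H}
P(V)^{\oplus\delta_{Y,V}}
\end{equation}
(the notation is recalled in \S\ref{notations}). In part \ref{HW} a single
argument gives both the existence of this decomposition and the value of the
coefficients:
\begin{equation}\label{formula}
\delta_{Y,V}=\dim_kH^1(\pi_1(X),V)-\dim_kH^1(H,V).
\end{equation}
In part \ref{ext} we deduce the theorem by an elementary count.

\begin{thm}[{Borne, \cite[Theorem 1.1]{Bor}}]\label{main}
Let $Y\ra X$ be an \'etale Galois cover of connected smooth proper curves over
$k$, given by an epimorphism $\alpha:\pi_1(X)\thra H$. Let $q:G\thra H$ be an
epimorphism of finite groups whose kernel $P$ is a $p$-group. The following are
equivalent.
\begin{itemize}
\item[(i)] The embedding problem
$$\xymatrix{ &&& \pi_1(X) \ar@{->>}[d]^{\alpha}\ar@{-->}[dl]_{\beta} \\
1 \ar[r] & P \ar[r] & G \ar[r]_{q} &  H \ar[r]  & 1 }$$
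has a strong solution, that is, a continuous epimorphism $\beta$ with
$q\beta=\alpha$.
\item[(ii)] For all $V\in\mathcal S_H$,
$$\dim_k H^1(G,q^*V)-\dim_k H^1(H,V)\leq\delta_{Y,V}.$$
\end{itemize}
\end{thm}

We now place the proof with respect to earlier work.

The case $H=1$ is Shafarevich's theorem on \'etale $p$-covers (see
\cite{Crew}), and the case where $p$ does not divide $\#H$ is that of
\cite{PS}. Borne calls the conditions (ii) the \emph{Kani inequalities}, after
\cite{Kani}.

The only proof of the general case that we know of is the original one. It
starts from a theorem of S.~Nakajima \cite{Naka}, and establishes a formula for
the behaviour of the $\delta_{Y,V}$ under quotients by computing invariants in
$\Omega^2k$ and in Picard groups. (N.~Stalder \cite{Sta} later reproved this
formula and extended it to ramified covers.) The formula allows two successive
reductions, which lead to a simple kernel. Split and non-split extensions are
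then handled separately, by means of an explicit description of the
transgression and two further dimension counts.

We keep two classical facts that Borne also uses: the Artin-Schreier
description of $H^0(Y,\Omega_Y)^s$, and ${\rm cd}_p\,\pi_1(X)\leq1$. By
\eqref{formula}, condition (ii) says that $\pi_1(X)$ has at least as many
$1$-cocycles as $G$. Now let $M\subset P$ be a minimal normal subgroup of $G$.
The lifts to $G$ of an epimorphism $\Gamma\thra G/M$ are counted by cocycles of
$\Gamma$, while the number of non-surjective lifts does not depend on $\Gamma$.
For $\Gamma=G$ there is a surjective lift, namely the identity. Hence there is
one for $\Gamma=\pi_1(X)$.

The resulting induction never changes $Y$ or $H$, so no quotient formula is
needed. Nakajima's theorem, the Frattini reduction, the transgression and the
distinction between split and non-split extensions also disappear.

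\subsection{Acknowledgements}

Several ideas are borrowed. Counting the non-surjective lifts by complements of
a minimal normal subgroup is the method of W.~Gasch\"utz \cite{Ga2} for
generators of soluble groups. J.-P.~Serre \cite{Ser3} solved embedding problems
with simple kernel over the affine line by comparing the $H^1$ of the
fundamental group with that of a finite quotient. Part \ref{HW} transposes to
$\pi_1(X)$ the classical analysis of relation modules (\cite{Ga1}, \cite{Gru}).
Its last step, the comparison with a projective cover, is applied to
logarithmic differentials in \cite{Kani}, \cite{Bor} and \cite{Sta}. Formula
\eqref{formula} is not stated for general $H$ in \cite{Bor}, but it can be
extracted from \S\S3.2--3.3 of that paper. Our contribution is to start from
this formula and to conclude by comparing $\pi_1(X)$ with $G$ itself.

\section{Hasse-Witt coefficients}\label{HW}

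\subsection{Notations}\label{notations}

This paragraph also lists the standard results that we use.

\subsubsection{Curves}

Put $\pi=\pi_1(X)$ and $N=\ker\alpha=\pi_1(Y)$. Let $A$ be the largest
profinite abelian quotient of $N$ killed by $p$; the group $H$ acts on it by
conjugation. With $\mathcal C$ the Cartier operator, the space of semi-simple
differentials is
$H^0(Y,\Omega_Y)^s=k\otimes_{\Fp}H^0(Y,\Omega_Y)^{\mathcal C}$.

\begin{itemize}
\item[(C1)] \emph{The group $A$ is finite, and
$H^0(Y,\Omega_Y)^s\simeq k\otimes_{\Fp}A$ as $k[H]$-modules.}
\item[(C2)] \emph{One has ${\rm cd}_p\,\pi\leq1$. Thus $H^2(\pi,K)=0$ for every
discrete $\pi$-module $K$ killed by $p$.}
\end{itemize}

Fact (C1) is the dual of the isomorphisms of finite groups
$$\Hom(N,\Fp)\simeq H^1(Y,\mathcal O_Y)^F\simeq
\Hom(H^0(Y,\Omega_Y)^{\mathcal C},\Fp),$$
where $F$ is the Frobenius. They come from Artin-Schreier theory and Serre
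duality, and commute with automorphisms of $Y$ (\cite{Ser}; see also
\cite[\S3]{Sta}).

For (C2) see \cite[Theorem 5.11]{PS}. We recall the reason. If an open subgroup
$U\subset\pi$ corresponds to the curve $X'$, then $H^2(U,\Fp)$ embeds in
$H^2_{\text{\'et}}(X',\Fp)$. The latter is the cokernel of $F-1$ on
$H^1(X',\mathcal O_{X'})$, which is zero as $k$ is algebraically closed. In the
limit, $H^2(S,\Fp)=0$ for a Sylow pro-$p$-subgroup $S$ of $\pi$, and this gives
(C2) by \cite[I, \S3.3 and \S4.1]{Ser2}.

\subsubsection{Representation theory}

Modules over $k[H]$ and $\Fp[H]$ are finite-dimensional. For a $k[H]$-module
$M$, we write $P(M)\thra M$ for the projective cover and $\Omega M$ for its
kernel. The operation $\Omega$ is additive and kills projective modules. We use
three textbook facts (see \cite[Chapter 1]{Bens}).

\begin{itemize}
\item[(R1)] \emph{If $E\thra M$ is an epimorphism with $E$ projective, there is
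a projective module $Q$ such that $E\simeq P(M)\oplus Q$ and the kernel is
isomorphic to $\Omega M\oplus Q$.}
\item[(R2)] \emph{For $V\in\mathcal S_H$ one has $\Hom_H(P(M),V)=\Hom_H(M,V)$.
A projective module $Q$ is the direct sum of the $P(V)$ with multiplicities
$\dim_k\Hom_H(Q,V)$.}
\item[(R3)] \emph{If $M$ is a simple $\Fp[H]$-module, then $k\otimes_{\Fp}M$ is
a direct sum of simple $k[H]$-modules.}
\end{itemize}

Fact (R3) follows from Wedderburn's theorems: the image of $\Fp[H]$ in
${\rm End}(M)$ is a matrix algebra over a finite field, so its tensor product
with $k$ is a product of matrix algebras.

\subsubsection{Profinite groups}

Homomorphisms and cochains on profinite groups are continuous. We write
$Z^1(\Gamma,M)$ for the group of maps $c:\Gamma\ra M$ such that
$c(\sigma\tau)=c(\sigma)+\sigma c(\tau)$. When $\Gamma$ comes with an
epimorphism onto $H$, we view $H$-modules as $\Gamma$-modules without change of
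notation. For a $k[H]$-module $V$, let $z^1(\Gamma,V)$ and $h^1(\Gamma,V)$ be
the dimensions of $Z^1(\Gamma,V)$ and $H^1(\Gamma,V)$. The space of
coboundaries is $V/V^H$ for every such $\Gamma$, so
\begin{equation}\label{zh}
h^1(\Gamma,V)-h^1(H,V)=z^1(\Gamma,V)-z^1(H,V).
\end{equation}

The obstruction to lifting a homomorphism from $\pi$ through an extension with
abelian kernel $K$ lies in $H^2(\pi,K)$. So (C2) gives the following lifting
property, which is the only form in which we use it.

\begin{itemize}
\item[(L)] \emph{Let $B\thra C$ be an epimorphism of discrete groups whose
kernel is abelian and killed by $p$. Then every homomorphism $\pi\ra C$ lifts
to a homomorphism $\pi\ra B$.}
\end{itemize}

\subsection{Cocycle formula: statement}

\begin{prop}\label{cocycle}
The numbers $z^1(\pi,V)$, for $V\in\mathcal S_H$, are finite, and the
decomposition \eqref{decomp} holds with
$$\delta_{Y,V}=z^1(\pi,V)-z^1(H,V).$$
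\end{prop}

The multiplicities in \eqref{decomp} are unique by the Krull-Schmidt theorem,
so these are indeed Borne's coefficients. Formula \eqref{formula} follows by
\eqref{zh}.

\begin{rem}
Let $Z\ra X$ be an \'etale Galois cover with group $G$ dominating $Y\ra X$.
The quotient formula \cite[Proposition 2.4]{Bor} reads
$\delta_{Z,V}+h^1(G,V)=\delta_{Y,V}+h^1(H,V)$. We will not need it, but it is
now immediate, since both sides equal $h^1(\pi,V)$.
\end{rem}

\subsection{Cocycle formula: proof}

We represent the functor $Z^1(\pi,-)$ by a $k[H]$-module $E$, and observe that
$E$ is projective.

\subsubsection{The module $E$}

Let $\bar\pi$ be the quotient of $\pi$ by the kernel of $N\thra A$. It is a
finite group, an extension of $H$ by $A$. A cocycle of $\pi$ with values in a
$k[H]$-module $M$ restricts to a homomorphism on $N$, so it vanishes on that
kernel. Hence $Z^1(\pi,M)=Z^1(\bar\pi,M)$, and this space is
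finite-dimensional.

For a finite group $\Gamma$, let $I_\Gamma\subset k[\Gamma]$ be the
augmentation ideal. Recall that $\Hom_\Gamma(I_\Gamma,M)=Z^1(\Gamma,M)$, where
$u$ corresponds to $\sigma\mapsto u(\sigma-1)$. Let $J=I_A\,k[\bar\pi]$ be the
kernel of $k[\bar\pi]\ra k[H]$, and put $E=I_{\bar\pi}/JI_{\bar\pi}$. This is a
$k[H]$-module, and for every $k[H]$-module $M$ we have, functorially,
\begin{equation}\label{rep}
\Hom_H(E,M)=Z^1(\pi,M),\qquad \Hom_H(I_H,M)=Z^1(H,M).
\end{equation}

There is moreover a classical exact sequence of $k[H]$-modules
\begin{equation}\label{seq}
0\ra k\otimes_{\Fp}A\ra E\ra I_H\ra0.
\end{equation}
Indeed, $E$ maps onto $I_{\bar\pi}/J=I_H$ with kernel $J/JI_{\bar\pi}$. As
$k[\bar\pi]$ is free over $k[A]$, we have $J=I_A\otimes_{k[A]}k[\bar\pi]$, so
$$J/JI_{\bar\pi}=J\otimes_{k[\bar\pi]}k=I_A/I_A^2\simeq k\otimes_{\Fp}A,$$
with $a-1$ corresponding to $1\otimes a$. This identification is equivariant,
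because $\sigma(a-1)=(\sigma a\sigma^{-1}-1)\sigma$ is congruent to
$\sigma a\sigma^{-1}-1$ modulo $JI_{\bar\pi}$.

\subsubsection{Projectivity and multiplicities}

The elements of $Z^1(\pi,M)$ correspond to the homomorphisms
$\pi\ra M\rtimes H$ whose second component is $\alpha$. Given an epimorphism of
$k[H]$-modules $M\thra M'$, apply (L) to $M\rtimes H\thra M'\rtimes H$. We find
that $Z^1(\pi,M)\ra Z^1(\pi,M')$ is onto. By \eqref{rep}, this means that $E$
is projective.

By (R1) applied to \eqref{seq}, and by (C1), there is a projective module $Q$
with
$$E\simeq P(I_H)\oplus Q,\qquad H^0(Y,\Omega_Y)^s\simeq\Omega I_H\oplus Q.$$
By (R1) applied to $k[H]\thra k$, the module $I_H$ is the direct sum of
$\Omega k$ and a projective module, so $\Omega I_H\simeq\Omega^2k$. Finally, by
(R2) and \eqref{rep}, the multiplicity of $P(V)$ in $Q$ is
$$\dim_k\Hom_H(E,V)-\dim_k\Hom_H(I_H,V)=z^1(\pi,V)-z^1(H,V).$$
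This proves Proposition \ref{cocycle}. \qed

\section{Extension of covers}\label{ext}

By Proposition \ref{cocycle}, and \eqref{zh} for $\Gamma=G$, condition (ii) of
Theorem \ref{main} is equivalent to
\begin{equation}\label{kani}
z^1(G,V)\leq z^1(\pi,V)\qquad\text{for all }V\in\mathcal S_H.
\end{equation}
We show in this part that \eqref{kani} is equivalent to (i).

\subsection{Counting lemma}

In what follows, lifts and sections are group homomorphisms.

\begin{lem}\label{count}
Let $M\neq1$ be an abelian minimal normal subgroup of a finite group $G$, and
let $s\geq0$ be the number of sections of $G\thra G/M$. Let $\Gamma$ be a
profinite group and $f:\Gamma\thra G/M$ an epimorphism, through which $\Gamma$
acts on $M$. If $f$ has a lift to $G$ and $Z^1(\Gamma,M)$ is finite, then the
number of surjective lifts of $f$ is
$$\#Z^1(\Gamma,M)-s.$$
\end{lem}

\begin{proof}
Fix a lift $\beta_0$. For a continuous map $c:\Gamma\ra M$, the map
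$\sigma\mapsto c(\sigma)\beta_0(\sigma)$ is a homomorphism exactly when $c$ is
a cocycle. So $f$ has $\#Z^1(\Gamma,M)$ lifts.

Let $\beta$ be a lift with image $B\neq G$. Since $f$ is onto, $BM=G$, so $B$
does not contain $M$. The subgroup $B\cap M$ is normalized by $B$ and by the
abelian group $M$, hence by $G$. By minimality it is trivial. Thus $B\ra G/M$
is an isomorphism, and $\beta=tf$ for a section $t$, which is unique because
$f$ is onto. Conversely, each section $t$ gives a lift $tf$, which is not onto
because $M\neq1$. So exactly $s$ lifts are not surjective.
\end{proof}

\subsection{End of the proof}

\subsubsection{Necessity}

If $\beta:\pi\thra G$ is a strong solution, then $c\mapsto c\circ\beta$ embeds
$Z^1(G,V)$ in $Z^1(\pi,V)$. This gives \eqref{kani}.

\subsubsection{Sufficiency}

Assume \eqref{kani}. We argue by induction on $\#P$, the case $P=1$ being
trivial.

Let $P\neq1$. The elements of order dividing $p$ in the centre of $P$ form a
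non-zero $\Fp[H]$-module under conjugation. Choose a simple submodule $M$; it
is an abelian minimal normal subgroup of $G$. Since $Z^1(G/M,V)$ embeds in
$Z^1(G,V)$, the extension $G/M\thra H$ also satisfies \eqref{kani}. By
induction, $\alpha$ lifts to an epimorphism $f:\pi\thra G/M$. The action of
$\pi$ on $M$ through $f$ is its action through $\alpha$, and $f$ has a lift to
$G$ by (L).

For $\Gamma=G$ or $\pi$ we have
$Z^1(\Gamma,k\otimes_{\Fp}M)=k\otimes_{\Fp}Z^1(\Gamma,M)$, as one sees by
expanding the finitely many values of a cocycle in an $\Fp$-basis of $k$.
Decompose $k\otimes_{\Fp}M$ into simple modules by (R3), and add up the
corresponding inequalities \eqref{kani}. We obtain
$$\#Z^1(G,M)\leq\#Z^1(\pi,M)<\infty.$$

Now apply Lemma \ref{count} to $f$ and to the projection $G\thra G/M$. The
integer $s$ is the same in both cases, so $f$ has at least as many surjective
lifts as the projection. The projection has at least one, the identity of $G$.
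Hence $f$ lifts to an epimorphism $\pi\thra G$, which is a strong solution.
This completes the proof of Theorem \ref{main}. \qed

\begin{rem}
The proof also counts the solutions. Let
$P=P_0\supset P_1\supset\dots\supset P_n=1$ be normal subgroups of $G$ such
that each $M_i=P_{i-1}/P_i$ is a simple $\Fp[H]$-module under conjugation, and
let $s_i$ be the number of sections of $G/P_i\thra G/P_{i-1}$. By (L) and
Lemma \ref{count}, the number of strong solutions is
$$\prod_{i=1}^n\bigl(\#Z^1(\pi,M_i)-s_i\bigr).$$
For $H=1$ and $G=(\mathbb Z/p)^n$ this is the familiar product
$\prod_{i=1}^n(p^{\gamma}-p^{i-1})$, where $\gamma$ is the Hasse-Witt invariant
of $X$.
\end{rem}

\end{document}
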